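# Heisenberg scaling in many-particle interference tests of Born's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Born's rule forbids interference of order $2M+1$ among $M$ particles, and the associated Sorkin parameters have been predicted to be exponentially sensitive to violations. We determine their optimal sensitivity to a change of the Born exponent from $2$ to $2+\epsilon$, for every $M$ and up to a factor $3\ln2$. To first order in $\epsilon$, a Dicke state sent through randomly set phase switches gives a signal-to-noise ratio per run above $M|\epsilon|/6$. No choice of state, switches or detector gives more than $(M|\epsilon|/2)\ln2$. One run is thus worth of order $M^2$ single-particle runs, and the null result requires no calibration. In the conventional normalization the response is of order $M4^M$, compared with the originally predicted $1.55^M$. We also solve the original grating scheme. Its response decays as $e^{-2M}$ on the optical axis, and its best growth rate is $1.745^M$, which brings no statistical gain.

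---

Born's rule assigns to each measurement outcome the squared modulus of its amplitude [1]. Much depends on the exponent being exactly two. If it is replaced by $2+\epsilon$, superluminal signals become possible and hard computational problems become easy [2,3]. It is therefore of interest to know how tightly an experiment can bound $\epsilon$.

Sorkin observed that the quadratic law makes a certain alternating sum of triple-slit patterns vanish [4]. The resulting null test needs no model of the incoming state, the slits or the detector. It has been carried out with photons [5,6] and on quantum processors [7].

Pleinert, von Zanthier and Lutz extended this test to $M$ particles, for which the sum of order $2M+1$ vanishes [8]. Horvat and Dakić showed that the same holds when slits are replaced by general local operations [9]. The preprint of Ref. [8] treats the deviations in different slit configurations as independent errors and obtains a sensitivity that grows by about $1.55$ per particle. The report of the subsequent two-photon experiment, citing the published version, quotes expected gains of up to twelve orders of magnitude for eight particles [10].

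Separately, Aaronson showed that a non-Born exponent can be amplified by spreading one branch of a state over many outcomes [2]. Bao, Bouland and Jordan showed that $O(1/|\epsilon|)$ qubits then suffice for signalling [3]. These protocols use known circuits and are not Sorkin tests. They leave open how much a Sorkin test can gain from many particles.

In this paper, we answer that question. We first compute the response of the grating scheme of Ref. [8] and account for its counting noise. We then bound the sensitivity of $M$-particle Sorkin tests and construct a test that meets the bound within a constant factor. Its precision improves as $1/M$, the Heisenberg scaling of quantum metrology [11]. We finally treat finite $\epsilon$ and other forms of deviation. All derivations are given in the Supplemental Material (SM).

***Single-particle interference.*** Let $x$ be the setting of the apparatus, $y$ the complete outcome of a run, and $q_y(x)=|\psi_y(x)|^2$ its Born probability. We keep the dynamics linear and consider the deviation named as an example in Ref. [8],

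$$
P_y(x)=\frac{q_y(x)^{1+\epsilon/2}}{Z}. \tag{1}
$$

The constant $Z$ does not depend on $x$ and equals one at $\epsilon=0$. In the test constructed below, the exact normalization has this property. A dot denotes $d/d\epsilon$ at $\epsilon=0$, and $0\ln0=0$.

At the center of a triple-slit pattern, the Sorkin parameter is $\kappa^{(1)}=1-3(2/3)^{2+\epsilon}+3(1/3)^{2+\epsilon}$. It vanishes at $\epsilon=0$ and has slope $\dot\kappa^{(1)}=\ln3-\frac43\ln2\approx0.17$.

***Many-particle interference.*** Consider $N=2M+1$ paths, each containing a linear element with two states $x_j=\pm1$, such as a shutter or a phase switch. Further paths without switches are allowed. At most $M$ particles enter, in any state, and any fixed measurement follows.

Each element maps a creation operator to an expression that is affine in its own $x_j$. Amplitudes are therefore polynomials in $x$ of degree at most $M$, and Born probabilities have degree at most $2M<N$. This is the polynomial method of Ref. [12]. With $\chi(x)=x_1\cdots x_N$, it gives the sum rule of Refs. [8,9],

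$$
\sum_x\chi(x)\,q_y(x)=0 . \tag{2}
$$

For a detection event $E$, the Sorkin parameter is

$$
\kappa^{(M)}=\frac1{P_{\rm ref}}\sum_x\chi(x)\,P_E(x), \tag{3}
$$

where $P_{\rm ref}$ is a reference rate taken with all $x_j=+1$.

In Ref. [8] the elements are shutters on a uniformly illuminated grating. The event $E$ is a coincidence of $M$ detectors at optical phases $\delta_1,\dots,\delta_M$, and $P_{\rm ref}$ is the central peak. On the optical axis we find (SM, Sec. I)

$$
\dot\kappa^{(M)}(0)=c_M\frac{(2M)!}{(2M+1)^{2M}},\qquad \frac23\le c_M\le\frac{27}{16}. \tag{4}
$$

This is of order $\sqrt M e^{-2M}$. The deviations produced by Eq. (1) are strongly correlated between slit configurations and nearly cancel, so the predicted on-axis growth does not occur for this rule.

Growth is recovered by moving one detector to $\delta_M=\pi$. For these positions, and also for the maximum over all positions,

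$$
|\dot\kappa^{(M)}|=e^{2wM+O(\ln M)},\qquad we^w=1/e . \tag{5}
$$

The best rate of the grating is thus $e^{2w}\approx1.745$ per particle.

A large $\dot\kappa^{(M)}$ does not by itself imply better precision. Suppose that the coincidence probabilities $q(x)$ are shifted by arbitrary amounts $\Delta(x)$, and that $R_x$ of a total of $R$ runs use setting $x$. For Poissonian counts, the alternating sum has null variance $\sum_xq(x)/R_x\ge(\sum_x\sqrt{q(x)})^2/R$. Its signal-to-noise ratio therefore obeys

$$
\mathrm{SNR}\le\sqrt R\,\max_x\frac{|\Delta(x)|}{\sqrt{q(x)}} . \tag{6}
$$

The number of terms does not enter, whatever the model for $\Delta$. For Eq. (1) we may take $\Delta=\frac\epsilon2q\ln q$ to first order, and the right-hand side is at most $\sqrt R|\epsilon|/e$ for every $M$.

We therefore use a figure of merit that includes the noise. In each run we draw $x$ uniformly at random, assign a real score $s_y$ to the outcome, and record $\chi(x)s_y$. The mean is

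$$
\sigma=2^{-N}\sum_{x,y}\chi(x)\,s_y\,P_y(x). \tag{7}
$$

Born's rule predicts $\sigma=0$ by Eq. (2). Since the settings are sampled, they need not all be visited. We define the sensitivity as $\mathcal S=|\dot\sigma|/\langle s^2\rangle^{1/2}$, with the average taken under Born's rule. To first order, $R$ runs then give $\mathrm{SNR}=\sqrt R\,|\epsilon|\,\mathcal S$.

***Sensitivity to deviations.*** For every input with at most $M$ particles and every choice of elements, measurement and score (SM, Sec. II),

$$
\mathcal S\le\frac{M\ln2}{2}. \tag{8}
$$

This bound does not depend on the number of outcomes. In particular, the spreading used in Refs. [2,3] does not help here. Splitting an outcome into $L$ equal parts multiplies its weight by the constant $L^{-\epsilon/2}$, which Eq. (2) removes at first order.

To reach linear growth, we add one unswitched path, so that there are $n=2M+2$ paths and $x_n=+1$. Element $j$ multiplies the amplitude of a particle in path $j$ by $x_j$. The input is the Dicke state [13]

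$$
|\Psi\rangle=\binom nM^{-1/2}\sum_{|A|=M}\ \prod_{j\in A}\hat a_j^\dagger\,|0\rangle , \tag{9}
$$

where $A$ runs over subsets of the paths. Each path is measured in the basis $(|0\rangle+y_j|1\rangle)/\sqrt2$ with $y_j=\pm1$. The score is the parity $s_y=y_1\cdots y_n$. Phase flips followed by this readout were used by van Dam, with a different input, to interrogate an oracle [14].

The sensitivity of this test is exactly (SM, Sec. III)

$$
\mathcal S_M=\frac12\sum_{l=0}^M\rho_l\,(M+1-2l)\ln\frac{|M+1-2l|}{2l+1}, \tag{10}
$$

with

$$
\rho_l=\frac{8\,\Gamma(l+\frac32)\,\Gamma(M-l+\frac32)}{\pi(M+1)(M+2)\,l!\,(M-l)!}. \tag{11}
$$

From this follows our main result (SM, Sec. IV). For every $M\ge1$,

$$
\boxed{\ \frac M6<\mathcal S_M\le\frac{M\ln2}{2}\ } \tag{12}
$$

The Dicke test is thus within a factor $3\ln2\approx2.08$ of the best $M$-particle Sorkin test. The table compares it with the most that $M$ separate single-particle runs can give according to Eq. (8).

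| $M$ | $\mathcal S_M$ | $M$ separate runs, $\frac12\sqrt M\ln2$ |
|---|---|---|
| 1 | $\frac12\ln2\approx0.35$ | $0.35$ |
| 2 | $(9\ln3+5\ln5)/32\approx0.56$ | $0.49$ |
| 3 | $(30\ln2-9\ln3+7\ln7)/32\approx0.77$ | $0.60$ |
| 4 | $(63\ln3+75\ln5+28\ln7)/256\approx0.95$ | $0.69$ |

For $M=1$ the test is exactly optimal. Since $M/6>\frac12\sqrt M\ln2$ for $M\ge5$, it outperforms separate runs for every $M\ge2$.

For comparison with Ref. [8], let $E$ be the event $s_y=+1$. Then $P_E(x)=[1+\chi(x)\sigma]/2$, and Eq. (3) gives

$$
\dot\kappa^{(M)}=2\cdot4^M\mathcal S_M>\tfrac13M\,4^M . \tag{13}
$$

No test exceeds $M4^M\ln2$, provided that $P_{\rm ref}$ is at least the mean rate of $E$ over the settings (SM, Sec. II). Both the base $4$ and the factor $M$ are therefore optimal.

The gain has a simple origin. The probability of an outcome depends only on the number $k$ of paths with $y_j\ne x_j$. Near $k=0$ and $k=n$ there are few outcomes, each relatively likely, and even $k$ dominates. Near $k=n/2$ there are exponentially many unlikely outcomes, and odd $k$ dominates. Born's rule balances even and odd $k$ exactly. A change of the exponent shifts weight between these regions by a relative amount of order $M\epsilon$.

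The effect persists beyond first order. Let $Z$ be the exact normalization and $H$ the binary entropy in nats. For $M\to\infty$ at fixed $\tau=M\epsilon$ (SM, Sec. V),

$$
\sigma\to\Phi(\tau)=\frac{\int_0^\pi\cos2\theta\;e^{-\tau H(\sin^2(\theta/2))}\,d\theta}{\int_0^\pi e^{-\tau H(\sin^2(\theta/2))}\,d\theta}. \tag{14}
$$

The function $\Phi$ increases strictly from $-1$ to $1$, and $\lim\mathcal S_M/M=\Phi'(0)=1/6$. For large $M$ and $M|\epsilon|\le1$, of order $(M\epsilon)^{-2}$ runs reveal the violation. When $M$ is a large multiple of $1/|\epsilon|$, a small $\epsilon$ drives $|\sigma|$ close to its algebraic maximum.

Giving up the null character of the test gains little. Consider any experiment with $D$ outcomes, fully calibrated and with each setting normalized separately. Its Fisher information $J$ about $\epsilon$, at $\epsilon=0$, obeys (SM, Sec. II)

$$
\sqrt J\le\tfrac14\ln D+2^{-1/2}. \tag{15}
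$$

For the $D=4^{M+1}$ outcomes of the Dicke test, this again exceeds $\mathcal S_M$ asymptotically by only the factor $3\ln2$.

Other deviations can give a gain that is exponential even after noise is counted. Replace Eq. (1) by $P_y=(|\psi_y|^2+\epsilon|\psi_y|^p)/Z$, applied to the amplitude of the whole run. For fixed $0<p<2$, the same Dicke test has (SM, Sec. V)

$$
\mathcal S=\Theta\!\left(M^{-p/4}\,2^{(2-p)M}\right). \tag{16}
$$

The base is optimal among tests with the same number of outcomes and scores $\pm1$. For $p>2$, no test with such scores has $\mathcal S>1$, whatever the number of particles.

The paths can be realized as $2M+2$ qubits and the particles as their excitations. Dicke states can then be prepared deterministically in linear depth [15], and the switches and readout are single-qubit operations. Six qubits suffice for an advantage over separate runs. The null result assumes only that at most $M$ particles enter and that each setting affects only its own linear element. The size of the signal does depend on noise. For example, independent readout errors of probability $\eta$ multiply $\sigma$ by $(1-2\eta)^{2M+2}$, so the linear gain requires $\eta M\lesssim1$.

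***Conclusion.*** The optimal sensitivity of an $M$-particle Sorkin test to the Born exponent grows linearly in $M$. It is reached, up to a factor $3\ln2$, by a Dicke state with random phase flips and parity readout. This test raises the response of the Sorkin parameter to order $M4^M$ and reduces the number of runs by a factor of order $M^2$. Coincidence counting behind a grating gives no such reduction. The exact optimal prefactor, between $1/6$ and $\frac12\ln2$, remains open.

---

# Supplemental Material

## I. Response of the grating

For a set $X$ of open slits, the Born coincidence rate relative to the central peak is

$$
g_X=N^{-2M}\prod_{i=1}^M\Big|\sum_{j\in X}e^{\mathrm{i}j\delta_i}\Big|^2 .
$$

Equations (1) and (3) give

$$
\dot\kappa^{(M)}=\frac12\sum_X(-1)^{N-|X|}g_X\ln g_X . \tag{S1}
$$

By Eq. (2), constants added to $\ln g_X$ drop out.

**On the axis.** Let $U$ be a sum of $N$ independent variables uniform on $[0,1]$. Applying the fundamental theorem of calculus $N$ times gives

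$$
\sum_{k=0}^N(-1)^{N-k}\binom NkF(k)=\mathbb E\,F^{(N)}(U). \tag{S2}
$$

We use this for $F=t^{N-1}\ln t$ and $F=t^{N-2}\ln t$, whose $N$th derivatives are $(N-1)!/t$ and $-(N-2)!/t^2$. The endpoint $t=0$ is handled by shifting the argument and using monotone convergence.

Jensen's inequality gives $\mathbb EU^{-1}\ge2/N$. The arithmetic-geometric mean inequality gives, for $N\ge3$,

$$
\mathbb EU^{-1}\le\frac{(1-1/N)^{-N}}{N}\le\frac{27}{8N},\qquad
\mathbb EU^{-2}\le\frac{(1-2/N)^{-N}}{N^2}\le\frac{27}{N^2}. \tag{S3}
$$

On the axis $g_X=(|X|/N)^{2M}$, so that $\dot\kappa^{(M)}=M(2M)!\,N^{-2M}\,\mathbb EU^{-1}$. This proves Eq. (4).

**Upper bound for all positions.** Define $\Lambda=\sum_k\binom Nk(k/N)^{2M}$. By Stirling's formula,

$$
\ln\Lambda=N\max_{0<t\le1}[H(t)+\ln t]+O(\ln N).
$$

At the maximum, $w=(1-t)/t$ satisfies $\ln w+w+1=0$, and the maximal value is $w$. Hence $\Lambda=e^{2wM+O(\ln M)}$.

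For any detector positions, $g_X\le(|X|/N)^{2M}$. Since $g-g\ln g$ increases on $[0,1]$, Eq. (S1) yields

$$
|\dot\kappa^{(M)}|\le\tfrac12(1+2M\ln N)\,\Lambda . \tag{S4}
$$

**One detector at $\pi$.** Take $M\ge3$, $\delta_M=\pi$, and all other phases zero. Let $a$ of the $M+1$ odd slits and $b$ of the $M$ even slits be open, and put $k=a+b$ and $d=a-b$. Then $g_X=N^{-2M}k^{2M-2}d^2$. Up to a constant, $\frac12\ln g_X=(M-1)\ln k+\ln|d|$.

The mean of $d^2$ over sets of size $k$ is $k(N+1-k)/N$. By Eqs. (S2) and (S3), the term with $\ln k$ therefore contributes $O((2M)!/N^{2M})=o(1)$.

For the term with $\ln|d|$ we use

$$
d^2\ln|d|=2\int_0^\infty\frac{\cos(d\varphi)-1+d^2(1-\cos\varphi)}{\varphi^3}\,d\varphi . \tag{S5}
$$

This identity follows by cutting the integral off near zero and rescaling $\varphi$ in the part $\cos(d\varphi)-1$. The functions $k^{2M-2}$ and $k^{2M-2}d^2$ have degree at most $2M$ in the settings, so their alternating sums vanish. Thus

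$$
\dot\kappa^{(M)}=2N^{-2M}\int_0^\infty\frac{T(\varphi)}{\varphi^3}\,d\varphi+o(1),
$$

where

$$
T(\varphi)=\sum_{a,b}(-1)^{N-k}\binom{M+1}a\binom Mb\,k^{2M-2}\cos(d\varphi). \tag{S6}
$$

This sum is the real part of $\partial_t^{2M-2}[(e^{t+\mathrm{i}\varphi}-1)^{M+1}(e^{t-\mathrm{i}\varphi}-1)^M]$ at $t=0$. With $Y=e^t-1$ and $v=1-\cos\varphi$, it becomes

$$
T(\varphi)=\partial_t^{2M-2}\Big[(Y\cos\varphi-v)(Y^2+2ve^t)^M\Big]_{t=0}. \tag{S7}
$$

Both $Y$ and $e^t$ have nonnegative Taylor coefficients. Hence $T\le0$ when $\cos\varphi\le0$.

When $\cos\varphi>0$, we obtain an upper bound by replacing the first factor with $Y$. The terms proportional to $v^0$ and $v^1$ are then of order $t^{2M-1}$ or higher and do not contribute. Using $v\le1$ and $Y^2+2e^t=e^{2t}+1$, we conclude that in both cases

$$
T(\varphi)\le v^2B,\qquad
B=\partial_t^{2M-2}\big[e^t(e^{2t}+1)^M\big]_{t=0}=\sum_j\binom Mj(N-2j)^{2M-2}.
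$$

Since $(1-2j/N)^{2M-2}\le e^{-j}$ for $M\ge3$, we have $B\le N^{2M-2}(1+1/e)^M$.

Near $\varphi=\pi$ all terms of Eq. (S6) have the same sign, because $k$ and $d$ have equal parity and $N$ is odd. For $|\varphi-\pi|\le1/(M+1)$, we have $\cos[d(\varphi-\pi)]\ge\frac12$ and hence $T\le-\frac12N^{2M-2}\Lambda$. On this interval $\varphi<4$. Moreover, Eq. (S5) with $d=2$ gives $\int_0^\infty v^2\varphi^{-3}d\varphi=\ln2$. Therefore

$$
-\dot\kappa^{(M)}\ge\frac2{N^2}\left[\frac{\Lambda}{64(M+1)}-(1+1/e)^M\ln2\right]-o(1).
$$

Since $1+1/e<e^{2w}$, this and Eq. (S4) prove Eq. (5).

## II. Upper bounds

**Sorkin tests.** Fix an outcome $y$ with $\bar q_y=2^{-N}\sum_xq_y(x)>0$. The settings split into two classes $\chi=\pm1$, each with $4^M$ members. By Eq. (2), the sum of $q_y(x)$ over either class equals $4^M\bar q_y$.

Dividing $q_y$ by this number gives a probability distribution on each class. Their entropies $H_y^\pm$ lie in $[0,2M\ln2]$, and

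$$
2^{-N}\sum_x\chi(x)\,q_y(x)\ln q_y(x)=\tfrac12\bar q_y\,(H_y^--H_y^+).
$$

The derivative of $Z$ multiplies a sum that vanishes by Eq. (2). Hence

$$
|\dot\sigma|=\Big|\frac14\sum_ys_y\bar q_y(H_y^--H_y^+)\Big|\le\frac{M\ln2}2\,\langle|s|\rangle . \tag{S8}
$$

The Cauchy–Schwarz inequality gives Eq. (8). Taking $s$ to be the indicator of $E$ gives $|\dot\kappa^{(M)}|\le(M4^M\ln2)\,\bar q_E/P_{\rm ref}$, as stated below Eq. (13).

The bound in Eq. (S8) is preserved under averaging. It therefore also holds for mixtures of pure inputs. It holds for sum rules with more than $2M+1$ elements as well, as one sees by first fixing the surplus settings.

**Arbitrary experiments.** Let $P_y\propto q_y^{1+\epsilon/2}$ be normalized on $D$ outcomes. At $\epsilon=0$ the Fisher information is $J=\frac14\operatorname{Var}L$, where $L=-\ln q_y$. The maximal variance of $L$ was determined by Reeb and Wolf [16], but a simple estimate suffices here.

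Write $L=\min(L,\ln D)+(L-\ln D)_+$. The first term has standard deviation at most $\frac12\ln D$. Since $\Pr(L>\ln D+t)\le e^{-t}$, the second has mean square at most $2$. Adding the standard deviations proves Eq. (15).

## III. Interference pattern of the Dicke state

Write $m=M+1=n/2$. The amplitude of outcome $y$ is

$$
\psi_y(x)=2^{-n/2}\binom nM^{-1/2}K_k,\qquad K_k=\sum_{|A|=M}\prod_{j\in A}x_jy_j .
$$

The sum $K_k$ is a Krawtchouk polynomial in the number $k$ of indices with $x_jy_j=-1$. Let $q_k$ be the Born probability of one such outcome, and put $r_k=\binom nkq_k$. Reversing all signs shows that $r_{n-k}=r_k$.

Changing $x$ only permutes the outcomes, so the exact normalization is independent of $x$. Since $\chi(x)s_y=(-1)^k$,

$$
\sigma=\frac{\sum_k(-1)^kr_k\,q_k^{\epsilon/2}}{\sum_kr_k\,q_k^{\epsilon/2}},\qquad
\dot\sigma=\sum_k(-1)^kr_k\ln|K_k| , \tag{S9}
$$

where terms with $r_k=0$ are omitted.

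Each monomial in $K_k$ changes sign under $M$ of the $n$ single-coordinate flips. Summing over all flips and using $n-2M=2$ gives

$$
(n-k)K_{k+1}+kK_{k-1}=2K_k . \tag{S10}
$$

For odd $k$ and $z=m-k$, we claim that

$$
\begin{aligned}
kK_{k-1}&=(z+1)K_k,\\
(n-k)K_{k+1}&=(1-z)K_k,\\
(n-k)K_{k+2}&=-(k+2)K_k\qquad(k\le n-3).
\end{aligned} \tag{S11}
$$

The first line for $k=1$ is Eq. (S10) at $0$. Given the first line at $k$, the second follows from Eq. (S10) at $k$. The third then follows from Eq. (S10) at $k+1$, because

$$
2(1-z)-(k+1)(n-k)=-(k+2)(n-k-1).
$$

The second and third lines together give the first at $k+2$, which completes the induction.

For even $k$, multiply Eq. (S10) by $\binom nkK_k$. Using the first line of Eq. (S11) at $k+1$ and the second at $k-1$, we obtain

$$
2r_k=(m-k)(r_{k+1}-r_{k-1}),\qquad r_{-1}=r_{n+1}=0 .
$$

Let $F$ be any function with $F(n-k)=F(k)$. Summation by parts and this symmetry give

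$$
\sum_{k\ \rm even}r_kF(k)=\sum_{k\ \rm odd}r_k\,(z+1)F(k-1). \tag{S12}
$$

The symmetry also gives $\sum_{k\ \rm odd}r_kzF(k)=0$. Taking $F=1$ shows that even and odd $k$ each have total weight $\frac12$.

Now put $k=2l+1$ and $l'=M-l$, so that $z=l'-l$. Define the probability distribution $\rho_l=2r_{2l+1}$. The third line of Eq. (S11) gives

$$
(l+1)(l'+\tfrac12)\,\rho_{l+1}=(l+\tfrac32)\,l'\rho_l . \tag{S13}
$$

This recurrence identifies $\rho$ as the beta-binomial distribution of Eq. (11). That is, $l$ is binomial with $M$ trials and a random success probability $V$ of density $\frac8\pi\sqrt{V(1-V)}$.

Writing $\mathbb E$ for the average over $\rho$, Eq. (S12) yields

$$
\sum_k(-1)^kr_kF(k)=\tfrac12\,\mathbb E\big[(z+1)\big(F(2l)-F(2l+1)\big)\big]. \tag{S14}
$$

Take $F=\ln|K_k|$. By Eq. (S11), $K_k$ vanishes only at $k=m$ with $m$ even. That point has zero weight on both sides, so $F$ may be given any value there. The first line of Eq. (S11) now gives

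$$
\dot\sigma=\frac12\,\mathbb E\left[(z+1)\ln\frac{|z+1|}{2l+1}\right]. \tag{S15}
$$

We show next that this is positive. Since $s_y^2=1$, it equals $\mathcal S_M$, which proves Eq. (10).

The table follows from the weights $\rho=(1,1)/2$, $(5,6,5)/16$, $(7,9,9,7)/32$ and $(21,28,30,28,21)/128$.

## IV. Lower bound on the sensitivity

For $M=1$, Eq. (S15) gives $\frac12\ln2>\frac16$. For $M\ge2$ we write

$$
2\dot\sigma=\mathbb E[(z+1)\ln|z+1|]-\mathbb E[\ln(2l+1)]-\mathbb E[z\ln(2l+1)]
$$

and bound the three terms in turn.

**First term.** Log-convexity of the gamma function gives $\Gamma(l+\frac32)\le l!\sqrt{l+1}$. Hence

$$
\rho_l\le\frac{8\sqrt{(l+1)(l'+1)}}{\pi m(m+1)}\le\frac4{\pi m}.
$$

Given $z$, let $t$ be uniform on $[z-1,z+1]$. The values of $z$ are spaced by $2$, so the density of $t$ is at most $2/(\pi m)$. Under this constraint, $\mathbb E\ln|t|$ is smallest for the uniform distribution on $[-\pi m/4,\pi m/4]$. Since $z$ is symmetrically distributed,

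$$
\begin{aligned}
\mathbb E[(z+1)\ln|z+1|]
&=\tfrac12\mathbb E\big[(z+1)\ln|z+1|-(z-1)\ln|z-1|\big]\\
&=\mathbb E[1+\ln|t|]\ \ge\ \ln\frac{\pi m}4 .
\end{aligned}
$$

**Second term.** Since $\mathbb E\,l=M/2$, Jensen's inequality gives $\mathbb E\ln(2l+1)\le\ln m$.

**Third term.** Equation (S13) implies $\mathbb E[(l+\frac32)l'G(l+1)]=\mathbb E[l(l'+\frac32)G(l)]$ for any function $G$. Therefore

$$
-\mathbb E[zG(l)]=\tfrac23\,\mathbb E\big[(l+\tfrac32)\,l'\,\big(G(l+1)-G(l)\big)\big].
$$

For $G=\ln(2l+1)$, the difference is $\int_{l+1/2}^{l+3/2}dt/t\ge1/(l+1)$. Thus

$$
-\mathbb E[z\ln(2l+1)]\ge\frac M3+\frac13\,\mathbb E\frac{l'}{l+1}.
$$

Conditioning on $V$ and using $\binom Ml\frac{l'}{l+1}=\binom M{l+1}$, we find

$$
\mathbb E\frac{l'}{l+1}=\sum_{j=1}^M\mathbb E(1-V)^j\ge\frac12+\frac5{16}=\frac{13}{16}.
$$

Adding the three bounds gives

$$
2\dot\sigma\ge\frac M3+\frac{13}{48}-\ln\frac4\pi>\frac M3 ,
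$$

because $\frac{13}{48}>\frac14>\ln\frac4\pi$. Together with Eq. (8), this proves Eq. (12).

## V. Finite deviations and other powers

**Scaling limit.** Put $u_k=(m-k)/m$. Under $\rho$, the variable $z/m$ converges in distribution to $1-2V$, which has density $\frac2\pi\sqrt{1-u^2}$. For an even function $f\in C^1[-1,1]$, Eq. (S14) and integration by parts give

$$
\sum_k(-1)^kr_kf(u_k)\to\frac1\pi\int_{-1}^1uf'(u)\sqrt{1-u^2}\,du
=\frac1\pi\int_0^\pi f(\cos\theta)\cos2\theta\,d\theta . \tag{S16}
$$

Twice the sum over odd $k$ tends to $\frac2\pi\int_0^\pi f(\cos\theta)\sin^2\theta\,d\theta$. Adding it to Eq. (S16) gives

$$
\sum_kr_kf(u_k)\to\frac1\pi\int_0^\pi f(\cos\theta)\,d\theta . \tag{S17}
$$

This is the arcsine law familiar from number states at a balanced beam splitter [17]. Since $\sum_kr_k=1$, both limits extend to continuous even $f$, uniformly on compact families.

Let $h(u)=H((1-u)/2)$ and $\epsilon=\tau/M$, with $\tau$ in a bounded subset of $\mathbb C$. Uniformly in $k$, we have $\ln\binom nk=nh(u_k)+O(\ln n)$. For $r_k\ge n^{-4}$, it follows that

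$$
q_k^{\epsilon/2}=e^{-\tau h(u_k)}\,[1+O(M^{-1}\ln M)].
$$

For large $M$, each remaining term in Eq. (S9) is $O(r_k^{1/2})=O(n^{-2})$, so their sum is negligible.

We now apply Eqs. (S16) and (S17) to $f=e^{-\tau h}$. The numerator and denominator in Eq. (S9) converge locally uniformly as entire functions of $\tau$. This proves Eq. (14), together with uniform convergence of the derivative on bounded real intervals.

Since $h'(u)=-\operatorname{artanh}u$, integration by parts gives

$$
\Phi'(0)=\frac1\pi\int_{-1}^1u\sqrt{1-u^2}\operatorname{artanh}u\,du
=\frac1{3\pi}\int_{-1}^1\sqrt{1-u^2}\,du=\frac16 .
$$

For general $\tau$, the derivative $\Phi'$ is minus the covariance of $\cos2\theta=2u^2-1$ and $h(u)$ under the weight $e^{-\tau h}$. The first function increases with $|u|$ and the second decreases, so $\Phi'>0$. The weight concentrates at $|u|=1$ as $\tau\to\infty$ and at $u=0$ as $\tau\to-\infty$. Hence $\Phi(\pm\infty)=\pm1$.

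In particular, $|\sigma|\ge cM|\epsilon|$ for some constant $c>0$, all large $M$ and $M|\epsilon|\le1$. The recorded values are $\pm1$, so Chebyshev's inequality gives the stated number of runs.

**Other powers.** Let $\alpha=p/2\in(0,1)$ and $P_y=(q_y+\epsilon q_y^\alpha)/Z$. For the Dicke test,

$$
\dot\sigma=\sum_k(-1)^kW_k,\qquad W_k=\binom nkq_k^\alpha=r_k^\alpha\binom nk^{1-\alpha}.
$$

Group the terms in pairs $(k-1,k)$ with $k$ odd, which leaves out only $k=n$. Hoeffding's inequality gives $\binom nk\le2^ne^{-(m-k)^2/m}$. The term $k=n$ and all pairs with $|z|>m^{2/3}$ therefore contribute at most $2^{n(1-\alpha)}e^{-\Omega(m^{1/3})}$.

In the remaining pairs, Eq. (S11) gives

$$
\frac{W_{k-1}}{W_k}=\frac{k}{n-k+1}\left|\frac{z+1}k\right|^{p}\to0
$$

uniformly, so the odd terms dominate. For these terms, Eq. (11) and Stirling's formula give $r_k=\Theta(1/m)$ and $\binom nk=\Theta(2^nm^{-1/2}e^{-z^2/m})$. Summing over $z$ yields

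$$
-\dot\sigma=\Theta\big(m^{-\alpha/2}\,2^{n(1-\alpha)}\big),
$$

which is Eq. (16).

Finally, any test with scores $\pm1$ has $\mathcal S\le\max_x\sum_yq_y(x)^{p/2}$. For $p<2$ and $D=4^{M+1}$ outcomes, concavity bounds this by $D^{1-p/2}=2^{(2-p)(M+1)}$. For $p>2$ it is at most one.
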